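\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
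\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\emph{Step #1.}}

\begin{document}

\title[Finite flat covers and odd cohomology]{Finite flat covers and odd cohomology\\of quasi-projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-projective scheme over a field, with arbitrary singularities. We prove that torsion classes in $K_0(X)$ die, and classes in $K_1(X)$ become divisible, on finite flat covers of $X$. When $X$ is smooth of characteristic $0$ these covers can be taken to be smooth. We deduce that \'etale cohomology classes of odd degree with coefficients in $\ZZ/\ell^m$ are killed by finite flat covers, for every prime $\ell$ invertible on $X$ with $2\ell+1\geq\dim X$. This is an analogue in odd degrees of Gabber's theorem on the Brauer group. The even degrees from $4$ to $\dim X$ are not settled.
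\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsubsection*{Covering lemmas}
Many arguments in algebraic geometry begin by replacing a variety with a finite cover on which some object becomes simpler. One can arrange that a vector bundle has a complete flag, that a line bundle has a root \cite{BG71}, or that the components of a simple normal crossings divisor become divisible \cite{Kaw81}. These covers are useful because they are flat, so that pullback preserves exact sequences and pushforward preserves vector bundles.

This paper is about the corresponding problem for cohomology: \emph{if $X$ is a quasi-projective scheme and $q>0$, is every class in the \'etale cohomology group $H^q(X,\ZZ/n)$ killed by a finite flat surjective morphism $Y\to X$?}

\subsubsection*{Earlier results}
For $q=1$ a class is a torsor, and is killed by its total space. For $q=2$ the answer is positive, by Gabber's theorem that torsion classes in $H^2(X,\mathbb{G}_m)$ come from Azumaya algebras \cite{dJ}; the link between the two statements is explained in \cite{EHKV01}. At the other end, for projective $X$ and $q>\dim X$, Scholze \cite[Theorem~17.3]{Sch14} and Esnault \cite{Esn21} showed that it is enough to extract roots of the homogeneous coordinates (see also \cite{Bha26}).

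The answer is also positive in all degrees for affine schemes \cite[\'Etale Cohomology, \S``Absolutely integrally closed vanishing'']{Sta}. Benoist recently proved the analogous statement for Stein spaces, by means of Oka theory \cite[Theorem~1.7]{Ben26}. We know of no published general result for projective schemes in the range $3\leq q\leq\dim X$.

There are two obstacles in this range. If flatness is dropped, every class can be killed, by a theorem of Bhatt \cite[Theorem~1.1]{Bha12}. However, his covers are obtained by normalizing, and in characteristic $0$ a normal finite cover of a smooth variety that is not flat is not dominated by any finite flat cover, because of the trace map. On the other hand, the most familiar flat covers have no effect. Let $X$ be a smooth projective complex variety and $\pi\colon Y\to X$ a cyclic cover branched along a smooth ample divisor $D$. The cokernel of $\ZZ/n\to\pi_*\ZZ/n$ is the extension by zero of a local system on the affine variety $X\smallsetminus D$, so $\pi^*$ is injective in all degrees $q\leq\dim X$.

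\subsubsection*{Odd cohomology}
We solve the problem in odd degrees, away from small primes. Let $X$ be a quasi-projective scheme of dimension $d$ over any field, and let $\ell$ be a prime invertible in the field. If $q$ is odd and
\[
2\ell+1\geq\max(q,\,d+3-q),
\]
then every class in $H^q(X,\ZZ/\ell^m)$ is killed by a finite flat cover, whose fibers are local complete intersections (Theorem~\ref{thm:etale}). No assumption is made on the singularities of $X$. In particular all odd degrees are covered when $2\ell+1\geq d$, and the inequality is no restriction when $d\leq 5$.

Over $\CC$ there is a version that holds for all primes and all dimensions. Torsion classes in topological $K^0$ die on finite flat covers, classes in topological $K^1$ become divisible, and every rational cohomology class of odd degree becomes integral (Theorem~\ref{thm:top}).

\subsubsection*{Algebraic $K$-theory and cycles}
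These results come from a statement in algebraic $K$-theory, which has no restriction on the primes involved. Every torsion class in $K_0(X)$ dies on a finite flat cover, and every class in $K_1(X)$ becomes divisible by any given integer. If $X$ is smooth of characteristic $0$, the cover can be chosen smooth (Theorem~\ref{thm:K}).

It follows that every torsion cycle of codimension $2$ on a smooth quasi-projective variety of characteristic $0$ dies on a smooth finite cover. In codimension $j$ the same holds after multiplication by $(j-1)!$ (Corollary~\ref{cor:chow}).

\subsubsection*{A splitting principle for relations}
The usual splitting principle provides generators for $K_0$ on a finite flat cover, namely line bundles. To control torsion we also need the relations. These arise when one vector bundle carries two flags, whose relative position may degenerate along very singular subschemes.

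Our main geometric result (Theorem~\ref{thm:gallery}) says that on a finite flat cover any two flags are joined by a gallery, that is, by a sequence of flags in which one subbundle changes at a time. Galleries are parametrized by Bott--Samelson varieties. For reduced words these are not flat over the space of pairs of flags, but for very long words they are smooth over it outside a subset of large codimension. This is an instance of the principle that convolution improves the singularities of a morphism, which was studied by Glazer and Hendel \cite{GH21}.

Each step of a gallery gives a relation supported on a Cartier divisor, and we can extract roots of this divisor. Passing to the limit over all such roots is the device behind the infinite root stacks of \cite{TV18}, and is used in \cite{Bha26} to prove vanishing above the dimension. Here we work on a limit of schemes whose Picard group is a $\QQ$-vector space. The vanishing of the homology of this group with finite coefficients then gives the result for $K_0$ and $K_1$. We pass from $K$-theory to cohomology with the rigidity theorems of Gabber and Suslin.

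\subsubsection*{What remains open}
We do not solve the problem in full. Our method does not kill classes of even degree $q$ with $4\leq q\leq d$, and for $d\geq 6$ it leaves out the primes $\ell<(d-1)/2$ in some odd degrees. Moreover, the covers that we use for cohomology may be singular even when $X$ is smooth. See Remark~\ref{rmk:even} for the missing statement in even degrees.

\subsection*{Description of content}
Section~\ref{sec:prelim} fixes conventions, and collects what we need about multisections, standard covers and virtual objects. In Section~\ref{sec:galleries} we construct galleries on finite flat covers.

Section~\ref{sec:K} is devoted to $K$-theory. We introduce saturated towers in \ref{subsec:towers}, define a module of relations among line bundles in \ref{subsec:relations}, and find generators for it in \ref{subsec:generators}. The proofs of the main statements are in \ref{subsec:proofs}, and the application to cycles is in \ref{subsec:chow}.

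Section~\ref{sec:cohomology} contains the results on \'etale and singular cohomology.

\section{Preliminaries}\label{sec:prelim}

The material in this section is known, up to small variations. We include proofs where we need a particular form of a statement.

\subsection{Notations and conventions}
We work over a field $k$, and $X$ is a quasi-projective $k$-scheme of dimension $d$. It need not be reduced or irreducible.

A \emph{cover} is a finite surjective syntomic morphism, that is, a finite flat surjective morphism whose fibers are local complete intersections. Covers are stable under composition and base change. A finite flat surjective morphism of smooth $k$-schemes is a cover. If $X$ is connected, each connected component of a cover of $X$ is again a cover of $X$.

We will treat two situations together. In the \emph{general case}, $k$ and $X$ are arbitrary and every cover is called \emph{admissible}. In the \emph{smooth case}, $k$ has characteristic $0$, $X$ is smooth, and a cover is admissible when its source is smooth.

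A \emph{flag} in a vector bundle $E$ of rank $r$ is a chain of subbundles $0=F_0\subset F_1\subset\dots\subset F_r=E$ whose successive quotients are line bundles. Effective Cartier divisors may be empty. A family of divisors $D_1,\dots,D_m$ on a smooth $S$-scheme has \emph{normal crossings over $S$} if the intersection of any $c$ of them is either empty, or smooth over $S$ and of codimension $c$ in each fiber.

Cohomology of schemes is \'etale cohomology, unless we indicate otherwise.

\subsection{Multisections}
The next lemma is a variant of the slicing argument of Kresch and Vistoli \cite{KV04}.

\begin{lemma}\label{lem:slice}
Assume that $k$ is algebraically closed. Let $f\colon P\to X$ be a projective morphism, and let $P^\circ\subseteq P$ be an open subscheme that is smooth and surjective over $X$, of pure relative dimension $\rho$. Assume that
\[
\dim(P\smallsetminus P^\circ)<\rho .
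\]
Let $D_1,\dots,D_m$ be divisors on $P^\circ$ with normal crossings over $X$. Then there is a closed subscheme $Y\subseteq P$, contained in $P^\circ$, such that $Y\to X$ is a cover and each $D_j\cap Y$ is an effective Cartier divisor on $Y$.

If $X$ is smooth, we can also arrange that $Y$ is smooth and that the $D_j\cap Y$ have normal crossings over $k$.
\end{lemma}

\begin{proof}
Embed $P$ as a locally closed subscheme of a projective space, and let $W$ be the space of forms of a fixed degree $\delta>d$. Define $P=P_0\supseteq P_1\supseteq\dots\supseteq P_\rho=Y$ by cutting successively with general elements of $W$.

We claim that the fibers of $P_i$ over closed points of $X$ have dimension exactly $\rho-i$. For $i=0$ this follows from the hypotheses. Assume it for some $i<\rho$. The pairs $(x,g)$ such that $g$ vanishes on a component of dimension $\rho-i$ of the fiber $P_{i,x}$ form a closed subset of $X\times W$. Any $\delta+1$ distinct points impose independent conditions on $W$, so the fibers of this subset over $X$ have codimension at least $\delta+1$ in $W$. Hence the subset does not dominate $W$. Since the fibers $P_{i,x}$ are projective, a general $g$ lowers the dimension of each by exactly one, and the claim follows.

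Thus $Y\to X$ is finite and surjective. For finitely many locally closed subsets $T\subseteq P$ fixed in advance, a general choice also gives
\begin{equation}\label{eq:general}
\dim(T\cap Y)\leq\dim T-\rho .
\end{equation}
Taking $T=P\smallsetminus P^\circ$ we get $Y\subseteq P^\circ$. So $Y$ has finite fibers, and is locally defined by $\rho$ equations in a smooth $X$-scheme of relative dimension $\rho$. Therefore it is syntomic over $X$.

By flatness, an associated point $y$ of $Y$ lies over an associated point $x$ of $X$. Let $S$ be the closure of $x$; there are finitely many such sets. By \eqref{eq:general} for $T=D_j\cap f^{-1}(S)$ we have $\dim(T\cap Y)<\dim S$. The closure of $y$ has dimension $\dim S$, so $y\notin D_j$. This shows that $D_j\cap Y$ is a Cartier divisor.

The last assertion is Bertini's theorem, applied to $P^\circ$ and to the intersections of the $D_j$.
\end{proof}

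\subsection{Standard covers}

\begin{lemma}\label{lem:standard}
Assume that $k$ is algebraically closed and $X$ is connected, and let $n$ be a positive integer. Each of the following can be achieved by pulling back to an admissible cover.
\begin{enumeratea}
\item A given vector bundle has a flag.
\item A given line bundle is an $n$-th power.
\item A given torsion line bundle is trivial, and a given unit is an $n$-th power.
\item Given effective Cartier divisors $D_1,\dots,D_m$, assumed to have normal crossings in the smooth case, each $D_j$ is $n$ times an effective Cartier divisor.
\end{enumeratea}
In the general case we can also achieve the following.
\begin{enumeratea}
\setcounter{enumi}{4}
\item A given monic polynomial of positive degree with coefficients in $\cO(X_s)$ has a root. Here $X_s$ is the locus where a section $s$ of a line bundle $H$ does not vanish.
\item A given class in $H^2(X,\mu_n)$ is zero, provided that $n$ is invertible in $k$.
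\end{enumeratea}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:slice} to the flag bundle. For (c), use the associated torsors under group schemes of roots of unity. These are locally given by an equation $t^a=u$ with $u$ a unit, so they are covers, and they are \'etale in characteristic $0$.

In the smooth case, (b) and (d) are the covering lemmas of Bloch--Gieseker and Kawamata \cite[Theorem~4.1.10 and Proposition~4.1.12]{Laz04}. They are stated there over $\CC$, and pass to $k$ by the Lefschetz principle.

In the general case, every line bundle is a ratio of two pullbacks of $\cO(1)$ along morphisms to projective spaces. We obtain (b) by base change from the covers $\PP^a\to\PP^a$ that raise the coordinates to the $n$-th power. For (d), we first take an $n$-th root of $\cO(D_j)$, and then the cyclic cover that extracts an $n$-th root of its canonical section. That section is still a nonzerodivisor by flatness, hence so is its root.

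For (e), let the polynomial be $t^m+a_1t^{m-1}+\dots+a_m$. For $c$ large, each $a_is^{ci}$ extends to a section $b_i$ of $H^{ci}$. The equation $T^m+b_1T^{m-1}+\dots+b_m=0$ defines a cover inside the total space of $H^c$, and $T/s^c$ is a root over $X_s$.

For (f), Gabber's theorem \cite{dJ} says that the image of the class in $H^2(X,\mathbb{G}_m)$ is represented by a Severi--Brauer scheme. It dies on a multisection of this scheme, given by Lemma~\ref{lem:slice}. Then the class comes from a line bundle, and we conclude by (b).
\end{proof}

\subsection{Virtual objects}\label{subsec:virtual}
A \emph{Picard groupoid} is a symmetric monoidal groupoid whose objects are invertible. We write the operation additively, and call symmetric monoidal functors \emph{additive}. We denote by $\pi_0$ the group of isomorphism classes, and by $\pi_1$ the automorphism group of any object. A Picard groupoid is \emph{strictly commutative} if the symmetry of $x+x$ is the identity for all $x$. In this case a family of objects indexed by a set $S$ extends to an additive functor on the free abelian group on $S$, regarded as a discrete groupoid \cite[Expos\'e~XVIII, 1.4]{SGA4}.

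A \emph{determinant functor} on an exact category, with values in a Picard groupoid, consists of a functor $E\mapsto[E]$ on isomorphisms, and of an arrow $[E]\to[E']+[E'']$ for each short exact sequence $0\to E'\to E\to E''\to0$. These arrows are natural in the sequence, are compatible with zero objects, and satisfy two further conditions.
\begin{enumerate}[\upshape (i)]
\item \emph{Associativity.} For an admissible filtration $E_1\subseteq E_2\subseteq E$, the two resulting arrows $[E]\to[E_1]+[E_2/E_1]+[E/E_2]$ agree.
\item \emph{Commutativity.} The arrows from $[E'\oplus E'']$ to $[E']+[E'']$ and to $[E'']+[E']$ differ by the symmetry.
\end{enumerate}
By \cite[\S4]{Del87} there is a universal determinant functor. Its target $\cV$ is the groupoid of \emph{virtual objects}, and $\pi_0\cV=K_0$ and $\pi_1\cV=K_1$ are Quillen's $K$-groups of the exact category.

\section{Galleries of flags}\label{sec:galleries}

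In this section $k$ is algebraically closed and $X$ is connected. We show that two flags in a vector bundle can be joined, on a cover, by a sequence of elementary moves.

\begin{definition}
Let $E$ be a vector bundle of rank $r$, and let $(i_1,\dots,i_m)$ be a word in the letters $1,\dots,r-1$. A \emph{gallery} of this type in $E$ is a sequence of flags $F^0,\dots,F^m$ such that $F^{j-1}_i=F^j_i$ for all $i\neq i_j$.

The \emph{$j$-th coincidence locus} $D_j$ is the closed subscheme where $F^{j-1}=F^j$. Equivalently, if $i=i_j$, it is the zero scheme of the homomorphism of line bundles
\[
F^{j-1}_i/F^j_{i-1}\longrightarrow F^j_{i+1}/F^j_i .
\]
The gallery is \emph{$n$-divisible} if every $D_j$ is $n$ times an effective Cartier divisor.
\end{definition}

Notice that the pullback of an $n$-divisible gallery along a flat morphism is again $n$-divisible.

\begin{theorem}\label{thm:gallery}
Let $F$ and $F'$ be flags in a vector bundle $E$ on $X$, and let $n$ be a positive integer. There is an admissible cover of $X$ on which $F$ and $F'$ are the two ends of an $n$-divisible gallery.
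\end{theorem}

We may assume that $r\geq2$. Let $\Fl$ be the variety of flags in $k^r$, and set $b=\dim\Fl$. For a word $v$, let $Z(v)$ be the projective variety of galleries of type $v$ in $k^r$; for the empty word this is $\Fl$. The morphism $Z(v)\to\Fl$ given by the first flag is a tower of $\PP^1$-bundles, one for each letter, and each coincidence locus is pulled back from a section of the corresponding bundle. Hence this morphism is smooth, and the coincidence loci have normal crossings over $\Fl$. By symmetry, the same holds for the morphism given by the last flag.

Fix a reduced word $u$ for the longest element of the symmetric group $S_r$; it has length $b$. The complement of the coincidence loci in $Z(u)$ maps isomorphically onto the open subset of $\Fl\times\Fl$ consisting of pairs of opposite flags. This is the standard fact that a Bott--Samelson resolution is an isomorphism over the open Schubert cell \cite[\S2.2]{Bri05}.

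For $e\geq 2$, let $u^e$ be the concatenation of $e$ copies of $u$, which we call \emph{blocks}. Set $Z=Z(u^e)$, and let
\[
\epsilon\colon Z\longrightarrow\Fl\times\Fl
\]
send a gallery to its two ends. Let $Z_a\subseteq Z$ be the complement of the coincidence loci of the $a$-th block, and set $Z^\circ=Z_1\cup\dots\cup Z_e$.

\begin{proposition}\label{prop:BS}\hfil
\begin{enumeratea}
\item The morphism $Z^\circ\to\Fl\times\Fl$ is smooth and surjective, of relative dimension $eb-b$, and the coincidence loci in $Z^\circ$ have normal crossings over $\Fl\times\Fl$.
\item The fibers of $Z\smallsetminus Z^\circ\to\Fl\times\Fl$ have dimension at most $eb-e$.
\end{enumeratea}
\end{proposition}

\begin{proof}
For a gallery in $Z_a$, the $a$-th block is determined by its two ends, and these form an arbitrary pair of opposite flags. Thus forgetting the interior of this block is an open embedding
\[
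Z_a\longrightarrow Z(u^{a-1})\times Z(u^{e-a}).
\]
Under this embedding, $\epsilon$ is the product of the first flag of the first factor and the last flag of the second factor. This gives smoothness and normal crossings. The relative dimension is $eb-b$ because $\dim Z=b+eb$.

Given two flags, choose a third that is opposite to both. We can go from the first to the third in the first block, from the third to the second in the second block, and stay there in the remaining blocks. This proves surjectivity.

A point of $Z\smallsetminus Z^\circ$ lies on at least one coincidence locus from each block. If the first flag is fixed, the galleries form a smooth variety of dimension $eb$ in which these loci have normal crossings. So those outside $Z^\circ$ form a subset of dimension at most $eb-e$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gallery}]
Choose $e>b+d$. Let $P\to X$ be the projective scheme of galleries of type $u^e$ in $E$ with ends $F$ and $F'$. Over an open subset on which $E$ is trivial, $P$ is the pullback of $\epsilon$ along the morphism to $\Fl\times\Fl$ defined by $(F,F')$. Since $Z^\circ$ is invariant under $\mathrm{GL}_r$, its pullbacks glue to an open subscheme $P^\circ\subseteq P$.

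By Proposition~\ref{prop:BS}, $P^\circ$ is smooth and surjective over $X$ of relative dimension $\rho=eb-b$, its coincidence loci have normal crossings over $X$, and
\[
\dim(P\smallsetminus P^\circ)\leq d+eb-e<\rho .
\]
Lemma~\ref{lem:slice} gives an admissible cover $Y\subseteq P^\circ$ of $X$. The tautological gallery on $Y$ joins $F$ to $F'$. Its coincidence loci are effective Cartier divisors, with normal crossings in the smooth case. We conclude by applying Lemma~\ref{lem:standard}(d) to a connected component of $Y$.
\end{proof}

\section{The $K$-theory of saturated towers}\label{sec:K}

The goal of this section is the following result. Its proof is given in \ref{subsec:proofs}.

\begin{theorem}\label{thm:K}
Let $X$ be a quasi-projective scheme over a field $k$.
\begin{enumeratea}
\item For every torsion element of $K_0(X)$, there is a cover of $X$ on which it is zero.
\item For every element of $K_1(X)$ and every $n>0$, there is a cover of $X$ on which the element is divisible by $n$.
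\end{enumeratea}
If $k$ has characteristic $0$ and $X$ is smooth, these covers can be chosen smooth.
\end{theorem}

\subsection{Saturated towers}\label{subsec:towers}
It is convenient to perform all the constructions of the previous sections at once.

\begin{definition}
Assume that $k$ is countable and algebraically closed, and that $X$ is connected. A sequence of connected admissible covers
\[
X=X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots
\]
is a \emph{saturated tower} if every instance on some $X_i$ of Theorem~\ref{thm:gallery}, or of parts (a), (b), (c) of Lemma~\ref{lem:standard}, is solved on some $X_j$ with $j\geq i$. In the general case we require the same for parts (e) and (f). We set $X_\infty=\varprojlim X_i$.
\end{definition}

Saturated towers exist. Indeed, since $k$ is countable, each $X_i$ carries only countably many instances up to isomorphism, and a solution remains a solution on any further cover. We list the instances diagonally as the tower is built. At stage $j$ we pull the next instance back to $X_j$, and let $X_{j+1}$ be a connected component of an admissible cover that solves it.

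\begin{remark}\label{rmk:reduction}
The groups $K_0$, $K_1$ and $H^q$ of $X_\infty$ are the colimits of those of the $X_i$. In the smooth case we define $\CH^j(X_\infty)$ as the corresponding colimit. So a class dies, or becomes divisible by $n$, on $X_\infty$ if and only if it does so on some $X_i$.

The assumptions on $k$ and $X$ cause no loss of generality. Over an arbitrary field $k$, the scheme $X$, a class, and the relation saying that the class is torsion if there is one, are defined over a finitely generated subfield $k_0$. Its algebraic closure is countable, and over it we can treat the connected components separately. A solution descends to a finite extension $k_1$ of $k_0$. The morphism $\Spec k_1\to\Spec k_0$ is a cover, and is \'etale in characteristic $0$. So we get a solution over $k_0$, and then over $k$ by base change.
\end{remark}

From now on we fix a saturated tower, and set $\Pi=\Pic(X_\infty)$. This group is divisible and torsion-free. We write it multiplicatively, and denote by $J$ the augmentation ideal of the group ring $\ZZ[\Pi]$. Every vector bundle on $X_\infty$ has a flag, so we have an exact sequence
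\begin{equation}\label{eq:I}
0\longrightarrow I\longrightarrow\ZZ[\Pi]\longrightarrow K_0(X_\infty)\longrightarrow0
\end{equation}
for a certain ideal $I\subseteq J$. By a \emph{divisor} on $X_\infty$ we mean the pullback of an effective Cartier divisor on some $X_i$.

\begin{theorem}\label{thm:tower}\hfil
\begin{enumeratea}
\item The ideal $I$ is generated by the elements $(1-\cO(-D))(1-L)$, where $D$ is a divisor and $L$ is a line bundle whose restriction to $D$ is trivial.
\item The kernel $\widetilde K_0(X_\infty)$ of the rank $K_0(X_\infty)\to\ZZ$ is a $\QQ$-vector space.
\item The group $K_1(X_\infty)$ is divisible.
\end{enumeratea}
\end{theorem}

\subsection{The module of relations}\label{subsec:relations}
We will study $I$ and $K_1(X_\infty)$ together, by keeping track of the way in which each relation in $K_0$ is obtained.

Let $\cV$ be the groupoid of virtual objects of the category of vector bundles on $X_\infty$. Consider also the colimit over $i$ of the exact categories of coherent sheaves of Tor-dimension at most $1$ on $X_i$; the transition functors are exact, because covers are flat. By the resolution theorem \cite[\S4]{Qui73}, this larger category has an equivalent groupoid of virtual objects. Thus we can use the object $[M|_D]$ of $\cV$ when $M$ is a line bundle and $D$ is a divisor.

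Let $U\subseteq K_1(X_\infty)$ be the subgroup generated by the classes of automorphisms of line bundles. It is a $K_0(X_\infty)$-submodule, and it is divisible, because units on $X_\infty$ have roots of all orders. Set
\[
C=K_1(X_\infty)/U .
\]
Let $\cW$ be the Picard groupoid obtained from $\cV$ by identifying parallel arrows that differ by an element of $U$. Then $\pi_0\cW=K_0(X_\infty)$ and $\pi_1\cW=C$.

In $\cW$, any two isomorphisms between the same two line bundles induce the same arrow. Furthermore, $\cW$ is strictly commutative. In fact, the class in $\pi_1$ of the symmetry of $x+x$ is additive in $x$, so it is enough to consider $x=[L]$ for a line bundle $L$. The exchange of the summands of $L\oplus L$ is the product of $\operatorname{diag}(-1,1)$ and of elementary matrices, so its class lies in $U$.

Consequently $L\mapsto[L]$ extends to an additive functor
\[
\ZZ[\Pi]\longrightarrow\cW,\qquad x\longmapsto\ang{x}.
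\]

\begin{definition}
The \emph{module of relations} $N$ is the abelian group of pairs $(x,\phi)$, where $x\in\ZZ[\Pi]$ and $\phi\colon\ang x\to0$ is an arrow of $\cW$. We set $\partial(x,\phi)=x$.
\end{definition}

An arrow $\ang x\to\ang y$ is the same as an element $\nu\in N$ with $\partial\nu=x-y$. Both composition and sum of arrows correspond to addition in $N$.

Tensoring with a line bundle $L$ gives an additive functor $T_L\colon\cW\to\cW$, with canonical isomorphisms $T_L\ang x\simeq\ang{Lx}$. These are compatible with tensor products of line bundles. Indeed, this can be checked for $x\in\Pi$, where all the arrows involved come from isomorphisms of line bundles. So the rule $L\cdot(x,\phi)=(Lx,T_L\phi)$ makes $N$ a $\ZZ[\Pi]$-module, and we have an exact sequence of $\ZZ[\Pi]$-modules
\begin{equation}\label{eq:N}
0\longrightarrow C\longrightarrow N\overset{\partial}{\longrightarrow}I\longrightarrow0 .
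\end{equation}
The action on $C$ is the usual one, and factors through $K_0(X_\infty)$.

\subsection{Generators}\label{subsec:generators}
For a flag $F$ in a vector bundle $E$ on $X_\infty$, let $\gr F\in\ZZ[\Pi]$ be the sum of its successive quotients. The flag gives an arrow $\theta_F\colon[E]\to\ang{\gr F}$ in $\cW$. If $F'$ is another flag in $E$, we denote by
\[
\nu(E;F,F')\in N
\]
the element that corresponds to $\theta_{F'}\circ\theta_F^{-1}$. Clearly
\begin{equation}\label{eq:cocycle}
\nu(E;F,F'')=\nu(E;F,F')+\nu(E;F',F'').
\end{equation}

\begin{lemma}\label{lem:flags-generate}
The elements $\nu(E;F,F')$ generate the group $N$.
\end{lemma}

\begin{proof}
Let $N_0$ be the subgroup that they generate. Let $\cP$ be the Picard groupoid whose objects are the elements of $\ZZ[\Pi]$, and whose arrows $x\to y$ are the $\nu\in N_0$ with $\partial\nu=x-y$. We have a faithful additive functor $\cP\to\cW$.

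Choose a flag $F_E$ in each vector bundle $E$. We use the arrows $\theta_{F_E}$ to transport the determinant functor $E\mapsto[E]$ to an isomorphic one, $E\mapsto\ang{\gr F_E}$. An isomorphism $f\colon E\to E'$ then induces the arrow $\nu(E';fF_E,F_{E'})$. A short exact sequence $0\to E'\to E\to E''\to0$ induces the arrow $\nu(E;F_E,G)$, where $G$ is the flag made of $F_{E'}$ and of the inverse image of $F_{E''}$.

All these arrows lie in $\cP$. By faithfulness they satisfy the axioms of \ref{subsec:virtual} in $\cP$, so they define a determinant functor with values in $\cP$. By universality, the projection $\cV\to\cW$ is isomorphic to a composite $\cV\to\cP\to\cW$.

On $\pi_1$, this shows that $\pi_1\cP=N_0\cap C$ is all of $C$. On $\pi_0$, it gives a homomorphism $K_0(X_\infty)\to\ZZ[\Pi]/\partial N_0$ that sends each line bundle to itself, so that $I=\partial N_0$. By \eqref{eq:N} we have $N_0=N$.
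\end{proof}

Next we define elements of $N$ that are supported on divisors. Let $D$ be a divisor and $M$ a line bundle. The sequence $0\to M(-D)\to M\to M|_D\to0$ gives an arrow $\ang{M-M(-D)}\to[M|_D]$. Given another line bundle $M'$ and an isomorphism $\tau\colon M|_D\to M'|_D$, let $\mu(D,\tau)\in N$ be the element that corresponds to the composite
\[
\ang{M-M(-D)}\longrightarrow[M|_D]\overset{\tau}{\longrightarrow}[M'|_D]\longrightarrow\ang{M'-M'(-D)} .
\]
The bundles $M$ and $M'$ are regarded as part of the datum $\tau$. We have
\begin{equation}\label{eq:boundary}
\partial\mu(D,\tau)=(1-\cO(-D))(M-M').
\end{equation}

\begin{lemma}\label{lem:step}
Let $F$ and $F'$ be consecutive flags of a gallery in $E$, and assume that their coincidence locus is a divisor $D$. Then $\nu(E;F,F')=\mu(D,\tau)$ for some $\tau$.
\end{lemma}

\begin{proof}
Suppose that the two flags agree outside rank $i$. By associativity we may replace $E$ with $F_{i+1}/F_{i-1}$. So we can assume that $E$ has rank $2$, and that the flags are given by line subbundles $L$ and $L'$. Set $M=E/L$ and $M'=E/L'$.

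The determinant of $L\oplus L'\to E$ has zero scheme $D$. Hence this homomorphism is injective, and $L'\to M$ and $L\to M'$ identify $L'$ with $M(-D)$ and $L$ with $M'(-D)$. The sheaf $Q=E/(L\oplus L')$ is thereby identified with both $M|_D$ and $M'|_D$. Let $\tau\colon M|_D\to M'|_D$ be the resulting isomorphism.

Apply associativity to the filtrations $L\subseteq L\oplus L'\subseteq E$ and $L'\subseteq L\oplus L'\subseteq E$, and commutativity to $L\oplus L'$. We find that the composites
\begin{gather*}
[E]\longrightarrow[L]+[M]\longrightarrow[L]+[L']+[Q],\\
[E]\longrightarrow[L']+[M']\longrightarrow[L']+[L]+[Q]
\end{gather*}
differ by the symmetry of $[L]+[L']$. After subtracting $[L]+[L']$, this says that $\theta_{F'}\circ\theta_F^{-1}$ becomes the composite $\ang{M-L'}\to[Q]\to\ang{M'-L}$, which defines $\mu(D,\tau)$.
\end{proof}

\begin{lemma}\label{lem:additive}
If $D=D_1+D_2$ is a sum of divisors, then
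\[
\mu(D,\tau)=\mu(D_1,\tau|_{D_1})+\cO(-D_1)\cdot\mu(D_2,\tau|_{D_2}).
\]
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
0\longrightarrow\cO(-D_1)\otimes M|_{D_2}\longrightarrow M|_D\longrightarrow M|_{D_1}\longrightarrow0 .
\]
By associativity for $M(-D)\subseteq M(-D_1)\subseteq M$, this sequence identifies the arrow $\ang{M-M(-D)}\to[M|_D]$ with the sum of the arrows
\[
\ang{M-M(-D_1)}\longrightarrow[M|_{D_1}]\quad\text{and}\quad\ang{M(-D_1)-M(-D)}\longrightarrow[\cO(-D_1)\otimes M|_{D_2}].
\]
The same holds for $M'$. Since $\tau$ is $\cO$-linear, it gives an isomorphism between the two exact sequences, equal to $\mathrm{id}\otimes\tau|_{D_2}$ on the left and to $\tau|_{D_1}$ on the right. The formula follows by naturality.
\end{proof}

The next proposition is the point at which we use roots of divisors.

\begin{proposition}\label{prop:coinvariants}
The group $N$ is generated by the elements $\mu(D,\tau)$. Moreover, for every prime $p$ we have $N=pN+JN$.
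\end{proposition}

\begin{proof}
The tower is saturated, so any two flags in a vector bundle on $X_\infty$ are joined by a $p$-divisible gallery. By \eqref{eq:cocycle} and Lemmas \ref{lem:flags-generate} and \ref{lem:step}, the group $N$ is generated by elements of the form $\mu(pD,\tau)$. Set $c=\cO(-D)\in\Pi$. Lemma~\ref{lem:additive} gives
\[
\mu(pD,\tau)=(1+c+\dots+c^{p-1})\cdot\mu(D,\tau|_D),
\]
and the coefficient is congruent to $p$ modulo $J$.
\end{proof}

\subsection{Proofs}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Part (a) follows from Proposition~\ref{prop:coinvariants}, \eqref{eq:N} and \eqref{eq:boundary}. For the other parts, fix a prime $p$ and write $K_0=K_0(X_\infty)$. Set $R=\FF_p[\Pi]$, and let $\fm\subseteq R$ be the augmentation ideal. Since $\Pi$ is torsion-free, $H_i(\Pi,\FF_p)$ is the $i$-th exterior power of $\Pi\otimes\FF_p$. Since $\Pi$ is divisible, this vanishes for $i>0$. In particular
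\begin{equation}\label{eq:tor}
\fm/\fm^2=H_1(\Pi,\FF_p)=0,\qquad\operatorname{Tor}_1^R(\fm,\FF_p)=H_2(\Pi,\FF_p)=0 .
\end{equation}

\step{1} We show that $K_0/p=\FF_p$. For every line bundle $M$ on a quasi-projective scheme of dimension $d$ we have $(M-1)^{d+1}=0$ in the Grothendieck group \cite[Chapter~V, \S3]{FL85}. Choose $a$ with $p^a>d$. Any $L\in\Pi$ can be written as $M^{p^a}$, and then $L-1\equiv(M-1)^{p^a}=0$ modulo $pK_0$. Line bundles generate $K_0$, so the claim follows. Equivalently, $\widetilde K_0(X_\infty)$ is $p$-divisible.

\step{2} Let $H$ be the kernel of the homomorphism $N/pN\to R$ induced by $\partial$. The cokernel of this homomorphism is $K_0/p$, so by Step~1 we have an exact sequence of $R$-modules
\begin{equation}\label{eq:H1}
0\longrightarrow H\longrightarrow N/pN\longrightarrow\fm\longrightarrow0 .
\end{equation}
The group $I$ is torsion-free, so \eqref{eq:N} remains exact modulo $p$. By \eqref{eq:I}, the kernel of $I/pI\to R$ is the $p$-torsion subgroup $K_0[p]$. Hence we have a second exact sequence of $R$-modules
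\begin{equation}\label{eq:H2}
0\longrightarrow C/pC\longrightarrow H\longrightarrow K_0[p]\longrightarrow0 .
\end{equation}
Its outer terms are modules over $K_0/p=R/\fm$. Therefore $\fm^2H=0$, and so $\fm H=0$ by \eqref{eq:tor}.

\step{3} Tensor \eqref{eq:H1} with $R/\fm$. By \eqref{eq:tor} we get an injection
\[
H=H/\fm H\longrightarrow N/(pN+JN).
\]
The target is zero by Proposition~\ref{prop:coinvariants}. So $H=0$, and \eqref{eq:H2} gives $K_0[p]=0$ and $C=pC$.

This holds for every $p$, which together with Step~1 proves (b). It also shows that $C$ is divisible. Since $U$ is divisible as well, we obtain (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By Remark~\ref{rmk:reduction}, this follows from parts (b) and (c) of Theorem~\ref{thm:tower}, applied in the general case and in the smooth case respectively.
\end{proof}

\subsection{Torsion cycles}\label{subsec:chow}

\begin{corollary}\label{cor:chow}
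Let $X$ be a smooth quasi-projective scheme over a field of characteristic $0$, let $j\geq1$, and let $z\in\CH^j(X)$ be a torsion class. There is a finite flat surjective morphism $\pi\colon Y\to X$, with $Y$ smooth, such that $(j-1)!\,\pi^*z=0$.
\end{corollary}

\begin{proof}
By Remark~\ref{rmk:reduction} we can work on a saturated tower in the smooth case. Let $\mathrm{Fil}^\bullet$ be the filtration of $K_0$ by codimension of support. We use the following facts about smooth quasi-projective varieties (see \cite[Chapter~15]{Ful98}). The filtration is multiplicative, and the Chern character is an isomorphism $K_0\otimes\QQ\simeq\CH^*\otimes\QQ$. There is a natural surjection $\varphi\colon\CH^j\to\mathrm{Fil}^j/\mathrm{Fil}^{j+1}$, whose kernel is killed by $(j-1)!$. If $\xi$ lifts $\varphi(z)$, then $\ch(\xi)$ equals $z$ plus terms of higher codimension. All of this is compatible with flat pullback, and so holds on $X_\infty$.

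By Theorem~\ref{thm:tower}(b), the Chern character maps $\widetilde K_0(X_\infty)=\mathrm{Fil}^1$ isomorphically onto $\CH^{>0}(X_\infty)\otimes\QQ$. Since $K_0(X_\infty)$ is generated by line bundles, the ring $\CH^*(X_\infty)\otimes\QQ$ is generated in degree $1$. Hence the power $(\mathrm{Fil}^1)^{j+1}$ corresponds to $\CH^{>j}(X_\infty)\otimes\QQ$.

Now let $\xi$ lift $\varphi(z)$. Since $z$ is torsion, $\ch(\xi)$ has only terms of codimension greater than $j$. Thus $\xi\in(\mathrm{Fil}^1)^{j+1}\subseteq\mathrm{Fil}^{j+1}$ on $X_\infty$. So $\varphi(z)=0$ there, and $(j-1)!\,z=0$.
\end{proof}

\section{Cohomology in odd degrees}\label{sec:cohomology}

In this section we are in the general case. We compare $K_1$ of a saturated tower with its odd cohomology, and then descend to a finite level. The letter $\ell$ denotes a prime that is invertible in $k$.

\subsection{The cohomology of a saturated tower}

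\begin{lemma}\label{lem:local}
The local rings of $X_\infty$ are henselian, with algebraically closed residue fields. The natural homomorphism
\[
H^q_{\mathrm{Zar}}(X_\infty,\ZZ/\ell)\longrightarrow H^q(X_\infty,\ZZ/\ell)
\]
is an isomorphism for all $q$. These groups vanish for $q=1$, for $q=2$, and for $q>d$.
\end{lemma}

\begin{proof}
We can cover $X$ by affine open subsets of the form $X_s$. By saturation with respect to Lemma~\ref{lem:standard}(e), every monic polynomial over the ring of $(X_\infty)_s$ is a product of linear factors. This property passes to localizations, by rescaling the variable. A local ring with this property has an algebraically closed residue field, and every root of the reduction of a monic polynomial lifts, so the ring is henselian.

The stalks of the direct images of $\ZZ/\ell$ from the \'etale to the Zariski site are the cohomology groups of these local rings. This gives the isomorphism. Zariski cohomology commutes with the limit \cite[Expos\'e~VI, 8.7]{SGA4}, and vanishes on each $X_i$ in degrees greater than $d$. Finally, $\ZZ/\ell\simeq\mu_\ell$, so the vanishing in degrees $1$ and $2$ follows from saturation with respect to parts (c) and (f) of Lemma~\ref{lem:standard}.
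\end{proof}

For a presheaf of spectra $\mathscr E$ on $k$-schemes, denote by $\HH(X_i,\mathscr E)$ its Zariski hypercohomology spectrum \cite[\S1]{Tho85}. Its homotopy groups are computed by a spectral sequence, whose $E_2$ term is the cohomology of the homotopy sheaves of $\mathscr E$ and is concentrated in the columns $0\leq s\leq d$. Taking the colimit over the tower, we get a convergent spectral sequence
\begin{equation}\label{eq:ss}
E_2^{s,t}=H^s_{\mathrm{Zar}}(X_\infty,\mathscr G_t)\Longrightarrow\varinjlim_i\pi_{t-s}\HH(X_i,\mathscr E),
\end{equation}
with differentials $d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}$. Here $\mathscr G_t$ is the colimit of the inverse images of the homotopy sheaves on the $X_i$. If $\mathscr E$ commutes with filtered colimits of rings, the stalk of $\mathscr G_t$ at $x$ is $\pi_t\mathscr E(\cO_{X_\infty,x})$.

Let $\ku$ be the connective complex $K$-theory spectrum, and let $\ku/\ell$ be the cofiber of multiplication by $\ell$. We regard it as a constant presheaf.

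\begin{proposition}\label{prop:ku}
We have $\varinjlim_i\pi_1\HH(X_i,\ku/\ell)=0$.
\end{proposition}

\begin{proof}
Let $K$ be the nonconnective algebraic $K$-theory spectrum. By Suslin's theorems \cite{Sus83,Sus84} we have $K(k)/\ell\simeq\ku/\ell$. So there is a map of presheaves $\ku/\ell\to K/\ell$; let $\mathscr Q$ be its cofiber.

Let $A$ be a local ring of $X_\infty$, with residue field $\kappa$, and consider
\[
K_t(k;\ZZ/\ell)\longrightarrow K_t(A;\ZZ/\ell)\longrightarrow K_t(\kappa;\ZZ/\ell).
\]
The composite is an isomorphism for all $t$, because $k$ and $\kappa$ are algebraically closed \cite{Sus83}. The second arrow is an isomorphism for $t\geq1$, because $A$ is henselian \cite{Gab92}. So the first arrow is bijective for $t\geq1$ and injective for $t=0$, which means that $\pi_t\mathscr Q(A)=0$ for $t\geq1$. By \eqref{eq:ss} we have $\varinjlim_i\pi_t\HH(X_i,\mathscr Q)=0$ for $t\geq1$.

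By Zariski descent \cite[Theorem~10.3]{TT90} we have $\HH(X_i,K/\ell)\simeq K(X_i)/\ell$. Hence
\[
\varinjlim_i\pi_1\HH(X_i,\ku/\ell)\simeq K_1(X_\infty;\ZZ/\ell).
\]
The right-hand side is an extension of $K_0(X_\infty)[\ell]$ by $K_1(X_\infty)/\ell$, and both groups vanish by Theorem~\ref{thm:tower}.
\end{proof}

\begin{proposition}\label{prop:odd}
If $q$ is odd and $2\ell+1\geq\max(q,\,d+3-q)$, then $H^q(X_\infty,\ZZ/\ell)=0$.
\end{proposition}

\begin{proof}
Consider \eqref{eq:ss} for $\mathscr E=\ku/\ell$. By Lemma~\ref{lem:local} we have $E_2^{s,t}=H^s(X_\infty,\ZZ/\ell)$ when $t\geq0$ is even, and $E_2^{s,t}=0$ otherwise. By the Adams splitting \cite[Lecture~4]{Ada69}, $\ku/\ell$ is a wedge of $\ell-1$ spectra, each of which has its homotopy groups in a single congruence class of degrees modulo $2\ell-2$. Hence $d_r=0$ unless $2\ell-2$ divides $r-1$. In particular $d_r=0$ for $2\leq r<2\ell-1$.

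We look at the term $E_2^{q,q+1}=H^q(X_\infty,\ZZ/\ell)$. A nonzero differential leaving it would land in a column $s\geq q+2\ell-1>d$, and these columns vanish.

A nonzero differential reaching it would start in an even column $s\leq q-2\ell+1\leq2$. The column $s=2$ vanishes by Lemma~\ref{lem:local}. Since $X_\infty$ is connected we have $E_2^{0,t}=\pi_t(\ku/\ell)$. These classes come from the map $\ku/\ell\to\HH(X,\ku/\ell)$, so they support no differentials.

Therefore $E_2^{q,q+1}=E_\infty^{q,q+1}$. This is a subquotient of $\varinjlim_i\pi_1\HH(X_i,\ku/\ell)$, which is zero by Proposition~\ref{prop:ku}.
\end{proof}

\subsection{Killing \'etale cohomology classes}

\begin{theorem}\label{thm:etale}
Let $X$ be a quasi-projective scheme of dimension $d$ over a field $k$. Let $\cF$ be a locally constant sheaf of finite abelian groups on the \'etale site of $X$, killed by an integer $n$ that is invertible in $k$. Let $q$ be an odd integer, and assume that every prime $\ell$ dividing $n$ satisfies
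\[
2\ell+1\geq\max(q,\,d+3-q).
\]
Then for every $\alpha\in H^q(X,\cF)$ there is a finite surjective syntomic morphism $\pi\colon Y\to X$ with $\pi^*\alpha=0$.
\end{theorem}

\begin{proof}
After a finite \'etale cover, $\cF$ is constant on each connected component. By Remark~\ref{rmk:reduction}, it is then enough to show that $H^q(X_\infty,\cF)=0$ for a saturated tower and a constant sheaf $\cF$. Such a sheaf has a finite filtration with quotients $\ZZ/\ell$ for primes $\ell$ dividing $n$, so we conclude by Proposition~\ref{prop:odd}.
\end{proof}

\begin{corollary}
Let $X$ be a quasi-projective scheme of dimension $d$ over $k$, and let $\cF$ be a locally constant sheaf of finite abelian groups, killed by an integer $n$ invertible in $k$. Every class in $H^q(X,\cF)$ is killed by a cover in each of the following cases.
\begin{enumeratea}
\item The degree $q$ is odd, and $2\ell+1\geq d$ for every prime $\ell$ dividing $n$.
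\item The degree $q$ is odd, and $d\leq5$.
\item The degree $q$ is positive, and $d\leq3$.
\end{enumeratea}
\end{corollary}

\begin{proof}
For $q=1$, $q=2$ or $q>d$, repeat the previous proof with Lemma~\ref{lem:local} in place of Proposition~\ref{prop:odd}. If $3\leq q\leq d$, then $q$ is odd in all three cases, and $\max(q,\,d+3-q)\leq d\leq2\ell+1$.
\end{proof}

\subsection{Complex varieties}
The bound on $\ell$ was used only to control the differentials in \eqref{eq:ss}. If we state the result in terms of topological $K$-theory, it disappears.

\begin{theorem}\label{thm:top}
Let $X$ be a quasi-projective scheme over $\CC$, and let $n$ be a positive integer. Each of the following can be achieved by pulling back along a finite surjective syntomic morphism.
\begin{enumeratea}
\item A given torsion class in $K^0(X(\CC))$ is zero.
\item A given class in $K^1(X(\CC))$ is divisible by $n$.
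\item A given class in $H^q(X(\CC),\QQ)$, with $q$ odd, is the image of an integral class.
\end{enumeratea}
\end{theorem}

\begin{proof}
We may assume that $X$ is connected. Choose a model of $X$ over a countable algebraically closed subfield $k\subseteq\CC$, and a saturated tower $(X_i)$ over this model. The continuous maps from $X_i(\CC)$ to the Zariski space of $X_i$ give a map from \eqref{eq:ss}, for $\mathscr E=\ku/\ell$, to the colimit of the Atiyah--Hirzebruch spectral sequences of the spaces $X_i(\CC)$. Both are concentrated in the columns $0\leq s\leq2d$.

This map is an isomorphism on $E_2$. That follows from Lemma~\ref{lem:local}, the invariance of \'etale cohomology under extensions of algebraically closed fields, and Artin's comparison theorem \cite[Expos\'e~XVI]{SGA4}. Connective and periodic $K$-theory modulo $\ell$ of a space agree in cohomological degree $-1$. So Proposition~\ref{prop:ku} and Bott periodicity give
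\[
\varinjlim_iK^1(X_i(\CC);\ZZ/\ell)=0
\]
for every prime $\ell$. Hence $\varinjlim_iK^0(X_i(\CC))$ is torsion-free and $\varinjlim_iK^1(X_i(\CC))$ is divisible. This proves (a) and (b).

For (c), write $q=2j-1$ and let $\alpha$ be the given class. Identify $K^1(X(\CC))$ with the reduced $K^0$ of the suspension, and let $\ch_j$ be the component of the Chern character with values in $H^{q}(X(\CC),\QQ)$. The Chern character is a rational isomorphism, so $m\alpha=\ch_j(\xi)$ for some $m>0$ and some $\xi\in K^1(X(\CC))$. By (b), on a cover we can write $\xi=m\,j!\,\xi'$. Then $\alpha=j!\,\ch_j(\xi')$ on this cover, and $j!\,\ch_j$ is an integral polynomial in the Chern classes.
\end{proof}

\begin{remark}\label{rmk:even}
The proof of Proposition~\ref{prop:ku} also identifies $\varinjlim_i\pi_2\HH(X_i,\ku/\ell)$ with $K_2(X_\infty;\ZZ/\ell)$. For large $\ell$, the problem in even degrees therefore amounts to showing that $K_2(k;\ZZ/\ell)\to K_2(X_\infty;\ZZ/\ell)$ is surjective. To prove this along the lines of Section~\ref{sec:K}, one would need to control closed galleries on finite flat covers, in the way that Theorem~\ref{thm:gallery} controls pairs of flags. We have not been able to do so.
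\end{remark}

\end{document}
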